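\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\begin{document}
\title{An Arbitrarily Small Fermion Mass Cures the Information Loss
in the Scattering off a Dilaton Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermions scattered in the s-wave off a dilaton black hole lose
information to a massless mode when the gauge field has a Proca term or a
one loop masslike term. The known remedy cancels these terms against each
other. We compute the loss exactly and find that, for massless fermions,
any departure from this tuning brings it back. We then show that a
constant fermion mass, however small, makes the tuning unnecessary. An
anomalous dimension turns the mass into a barrier that grows exponentially
down the throat and reflects at every energy. For a light fermion the
information beyond the barrier falls doubly exponentially with depth, at
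all times. This follows from a necessary and sufficient criterion that we
prove for interacting theories. The mechanism also works for chiral
couplings and for two flavours.
\end{abstract}
\maketitle

\section{Introduction}

Whether a black hole returns the information thrown into it \cite{HAW} can
be asked sharply for a charged fermion entering the infinite throat of an
extremal dilaton black hole. Alford and Strominger \cite{AS} reduced this
problem to the Schwinger model with a coupling that grows along the throat.
For one flavour they found total reflection, with or without a fermion
mass. Peet, Susskind and Thorlacius \cite{PST} obtained the unitary
S-matrix of the massless case.

This result turned out to be fragile. With two massless flavours one boson
escapes down the throat \cite{AS,PST}, and relativistic massive flavours
were expected to behave similarly \cite{AS}. Ghosh and Mitra \cite{GM}
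showed that a change of regularization can cause a loss for one flavour.
Rahaman \cite{AR1} found a loss when bosonization produces a masslike term
for the gauge field, and there is also a loss for chiral fermions with the
Jackiw--Rajaraman anomaly (see the account in \cite{AR3}).

The existing remedies work at special points. In \cite{AR2} Rahaman added a
Proca mass $m_0$ and identified the massless mode as an unparticle. He
removed it by fixing the regularization parameter $a$ so that
\begin{equation}
\mu^2\equiv m_0^2+a\,e^2/\pi=0 .\label{TUNE}
\end{equation}
For chiral fermions he used a particular Faddeevian anomaly together with a
chiral constraint \cite{AR3}.

Here we give a remedy that needs no tuning. The only new term in the action
is a constant fermion mass $m$. One would expect it to stop nothing with
energy above $m$. We find instead that, for every $\mu^2>0$ and every
$m\neq0$, the unparticle acquires a gap that grows with the depth $y$ as
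\begin{equation}
M_1e^{ky},\qquad k=\frac{\kappa\,e^2}{\pi\mu^2+2e^2},\label{MAIN}
\end{equation}
where $\kappa$ is the slope of the dilaton and $M_1>0$ is given in closed
form. Reflection is therefore total at all energies. Since $\mu^2<0$ gives
a ghost, information is preserved on the whole physical range of $a$ and
$m_0$. The same holds with an axial coupling $e_5$ if $\mu^2>2e_5^2/\pi$,
and for the two flavour model of \cite{AS}.

The barrier belongs to an interacting theory, so the usual argument with a
free wave does not tell us how much information gets past it. We prove a
criterion that does, and apply it in the limit of a light fermion, where
the remedy would seem least likely to work.

Several tools are borrowed. The enhancement of a fermion mass by a heavy
boson at constant coupling is due to Coleman \cite{COL}; see also
\cite{SMI}. Coordinates in which the free boson has constant mass were used
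in \cite{AS,PST}. The corresponding map for the sine-Gordon model is known
from angular quantization \cite{LZ}, and classical solitons in these
coordinates are studied in \cite{LW}. Our proof of the criterion adapts
Fredenhagen's cluster theorem \cite{FRE} and Buchholz's lightlike averages
\cite{BUC}.

Sec.~II recalls the facts we need about the unparticle sector, and Sec.~III
sets up the model. In Sec.~IV we quantize it and compute the loss at $m=0$.
The criterion is proved in Sec.~V and the remedy is derived in Sec.~VI.
Sec.~VII concludes.

\section{A brief description of the unparticle sector and its mass
perturbation}

The Sommerfield model is the Schwinger model with a Proca term. It contains
a heavy boson and a scale invariant sector, the unparticle, which is
described by a massless boson $\eta$ \cite{GK}. At long distance
$\bar\psi\psi$ becomes the operator $\cos\beta\eta$, of dimension
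$\Delta=\beta^2/4\pi$. We normalize every exponential of a boson so that
its two point function is a pure power with unit coefficient at short
distance.

Perturbing by this operator gives the sine-Gordon model,
\begin{equation}
{\cal L}_{SG}=\tfrac12(\partial\eta)^2+\lambda_0\cos\beta\eta .\label{SG}
\end{equation}
We take the following from its exact solution \cite{ZZ,ZAM}. For
$0<\Delta<2$ and $\lambda_0>0$, each of its equivalent vacua defines a
local relativistic theory with a mass gap. Put $\xi=\Delta/(2-\Delta)$. The
particles are a soliton and an antisoliton of mass $M_s$, and breathers of
mass $2M_s\sin(n\pi\xi/2)$ with $1\le n<1/\xi$. The soliton mass is fixed by
\begin{equation}
\lambda_0=\frac{2\,\Gamma(\Delta/2)}{\pi\,\Gamma(1-\Delta/2)}
\left[M_s\frac{\sqrt\pi\,\Gamma(\frac{1+\xi}{2})}
{2\,\Gamma(\xi/2)}\right]^{2-\Delta}.\label{MASS}
\end{equation}
We write $M_1$ for the lightest of these masses. It is proportional to
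$\lambda_0^{1/(2-\Delta)}$.

\section{Formulation of the model with a massive fermion}

As in \cite{AS,PST,AR2}, the throat is a fixed flat background with a
linear dilaton. We use the depth $y$ as the space coordinate, so that
$\Phi=\kappa y$ with $\kappa>0$ and the outside observer is at
$y\to-\infty$. The action is
\begin{equation}
S=\int dt\,dy\Big[\bar\psi\gamma^\mu\big(i\partial_\mu+(e+e_5\gamma_5)
A_\mu\big)\psi-m\bar\psi\psi-\tfrac14e^{-2\Phi}F_{\mu\nu}F^{\mu\nu}
+\tfrac12m_0^2A_\mu A^\mu\Big],
\end{equation}
with $e>0$. The model of \cite{AR2} is the case $e_5=m=0$.

Let $v=e/\sqrt\pi$, $w=e_5/\sqrt\pi$ and $\mu^2=m_0^2+av^2$, where $a$
labels the regularization of the fermion determinant \cite{JR}.
Bosonization gives
\begin{eqnarray}
{\cal L}_B&=&\tfrac12(\dot\phi^2-\phi'^2)+v(A_0\phi'-A_1\dot\phi)
+w(A_0\dot\phi-A_1\phi')+\tfrac12\mu^2(A_0^2-A_1^2)\nonumber\\
&&+\tfrac12e^{-2\Phi}(\dot A_1-A_0')^2+\lambda\cos2\sqrt\pi\phi .
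\label{LB}
\end{eqnarray}
For $w=0$ we have $\lambda=|m|/\pi$. In general $\lambda$ is proportional
to the renormalized fermion mass, and a shift of $\phi$ makes it
non-negative.

\section{Quantization and the loss for a massless fermion}

The momenta that follow from (\ref{LB}) are
\begin{equation}
\pi_\phi=\dot\phi-vA_1+wA_0,\qquad \pi_0=0,\qquad
\pi_1\equiv E=e^{-2\Phi}(\dot A_1-A_0').
\end{equation}
Preservation of the primary constraint $\pi_0\approx0$ gives
\begin{equation}
{\cal G}+DA_0\approx0,\qquad
{\cal G}=E'+v\phi'+w(\pi_\phi+vA_1),\qquad D=\mu^2-w^2 .
\end{equation}
For $D\ne0$ the two constraints are second class and eliminate $A_0$ and
$\pi_0$. The other variables commute with $\pi_0$, so their Dirac brackets
are canonical. The reduced Hamiltonian density is
\begin{equation}
{\cal H}_R=\tfrac12(\pi_\phi+vA_1)^2+\tfrac12(\phi'+wA_1)^2
+\tfrac12DA_1^2+\frac{{\cal G}^2}{2D}+V,
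\end{equation}
where $V=\frac12e^{2\Phi}E^2-\lambda\cos2\sqrt\pi\phi$. It is unbounded
below for $D<0$, so we take $D>0$.

The variables $p_\phi=\pi_\phi+wE'/\mu^2$ and $p_E=-A_1-w\phi'/\mu^2$
commute with each other and are conjugate to $\phi$ and $E$. In terms of
them
\begin{equation}
{\cal H}_R=\frac{\mu^2}{2D}(p_\phi-vp_E)^2+\frac{\mu^2}{2}p_E^2
+\frac{D}{2\mu^2}\phi'^2+\frac{(E'+v\phi')^2}{2\mu^2}+V .
\end{equation}
This is the Hamiltonian of the Lagrangian
$[D(\partial\phi)^2+(\partial E+v\partial\phi)^2]/2\mu^2-V$. To diagonalize
it, put $\phi=\sqrt\Delta\,\eta+\sqrt\delta\,\sigma$ and $E=-M\sigma$, with
\begin{equation}
\Delta=\frac{\mu^2}{D+v^2},\qquad
\delta=\frac{\mu^2v^2}{D(D+v^2)},\qquad
M^2=\frac{\mu^2(D+v^2)}{D}.\label{PAR}
\end{equation}
The model is then exactly equivalent to
\begin{equation}
{\cal L}=\tfrac12(\partial\eta)^2+\tfrac12(\partial\sigma)^2
-\tfrac12M_y^2\sigma^2+\lambda\cos\big(\beta\eta+2\sqrt{\pi\delta}\,
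\sigma\big),\qquad M_y=Me^{\kappa y},\label{DIAG}
\end{equation}
where $\beta=2\sqrt{\pi\Delta}$. The mass $M$ agrees with \cite{AR2} for
$w=0$, and with \cite{JR} for $w=v$, $m_0=0$. The mass operator has short
distance dimension $\Delta+\delta=\mu^2/D$. When $\lambda\neq0$ we require
it to be relevant:
\begin{equation}
\Delta+\delta<2,\qquad\mbox{that is}\qquad \mu^2>2w^2.\label{RANGE}
\end{equation}
For the vector coupling this only says $\mu^2>0$.

Consider first $\lambda=0$. The mode of $\sigma$ with frequency $\omega$
that decays in the throat is $K_{i\nu}(M_y/\kappa)$, with
$\nu=\omega/\kappa$. Its behaviour at small argument gives the reflection
amplitude
\begin{equation}
S_\sigma=\frac{\Gamma(i\nu)}{\Gamma(-i\nu)}
\Big(\frac{M}{2\kappa}\Big)^{-2i\nu},\label{SSIG}
\end{equation}
a pure phase, as in \cite{PST}. The field $\eta$ is fully transmitted.

For $w=0$ we have $\Delta+\delta=1$. Outside, the fermion is described by
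$\phi$, and the longitudinal photon by the orthogonal combination
$\chi=\sqrt\Delta\,\sigma-\sqrt\delta\,\eta$. The incoming oscillators
therefore obey $a_\eta=\sqrt\Delta\,a_\phi-\sqrt\delta\,a_\chi$ at every
frequency. Send in any state of fermions, with $\chi$ in its vacuum. Then
$\langle a_\eta^\dagger a_\eta\rangle=\Delta\langle a_\phi^\dagger
a_\phi\rangle$, and
\begin{equation}
\frac{\mbox{energy lost}}{\mbox{energy sent in}}
=\frac{\mu^2}{\mu^2+v^2}.\label{LOSS}
\end{equation}
For a massless fermion the condition (\ref{TUNE}) is thus necessary as well
as sufficient.

\section{A criterion for the preservation of information}

Suppose that a theory in the throat, free or interacting, becomes
Poincar\'e invariant in the coordinates
\begin{equation}
X\pm T=r\,e^{\pm kt},\qquad r=e^{ky}/k,\label{MAP}
\end{equation}
for some $k>0$. The throat is then the wedge $X>|T|$, and evolution in $t$
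is a boost. We assume only the standard properties of the flat space
theory: locality, covariance, the spectrum condition $H\ge|P|$, and a
unique vacuum $\Omega$ that is cyclic for the observables of every wedge.
Let $\hat M=(H^2-P^2)^{1/2}$ be the mass operator.

Let ${\cal M}$ be the von Neumann algebra of observables of the throat, and
${\cal M}'$ its commutant. Let ${\cal M}(t,y)\subset{\cal M}$ be the
algebra of the wedge with tip at $(t,y)$. It contains everything that can
be measured at time $t$ at depths greater than $y$. The state $\varrho_0$
that $\Omega$ defines on ${\cal M}$ is stationary. It describes the throat
in equilibrium at temperature $k/2\pi$ \cite{BW}.

By a \emph{signal} we mean any normal state $\varrho$ of ${\cal M}$, that
is, any density matrix. Its energy is not restricted. It may carry charge,
since the opposite charge can be placed in the opposite wedge. Define
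\begin{equation}
L_\varrho(y)=\sup_t\ \sup\big\{|\varrho(B)-\varrho_0(B)|:\
B=B^\dagger\in{\cal M}(t,y),\ \|B\|\le1\big\}.\label{LEAK}
\end{equation}
This is the largest effect of the signal on any measurement ever made
beyond the depth $y$. We say that information is preserved if
$L_\varrho(y)\to0$ as $y\to\infty$ for every signal. We prove three
statements.

\medskip\noindent
(A) \emph{Information is preserved if and only if the flat space theory has
no massless state, that is, $\ker\hat M=\mathbb{C}\Omega$.}

\medskip\noindent
(B) \emph{If $\hat M\ge M_1>0$ on the complement of $\Omega$, and
$\varrho\le C\varrho_0$ for a constant $C$, then}
\begin{equation}
L_\varrho(y)\le\sqrt{C-1}\,\exp\big(-M_1e^{ky}/k\big).\label{BOUND}
\end{equation}
\emph{Such signals are norm dense among all signals.}

\medskip\noindent
(C) \emph{With such a gap, the background need not be $\varrho_0$. Let
$\varrho_b$ be any stationary state of the algebras ${\cal M}(t,y)$ that is
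normal on one of them. Then $L_\varrho(y)\to0$ for every state
$\varrho\le C\varrho_b$, and for norm limits of such states.}

\subsection{The basic estimate}

Take a self-adjoint $h\in{\cal M}'$ with $\langle\Omega,h\Omega\rangle=0$,
and $B$ as in (\ref{LEAK}). The operator $H_t=H\cosh kt-P\sinh kt$ obeys
$H_t\ge\hat M$ for every $t$. Conjugation by $e^{isH_t}$ moves the tip of
the wedge to $X\pm T=(r\pm s)e^{\pm kt}$. For $-r\le s\le r$ the translate
of $B$ thus stays in ${\cal M}$ and commutes with $h$. Hence
\begin{equation}
f(s)=\langle h\Omega,e^{isH_t}B\Omega\rangle
\end{equation}
is real on this interval. It is also analytic in the upper half plane. By
Schwarz reflection it extends to the plane cut along the real half lines
$|s|\ge r$, and there
\begin{equation}
|f(s)|\le\big\|e^{-|{\rm Im}\,s|\hat M}h\Omega\big\| .\label{FS}
\end{equation}
The mean value property on the circle $|s|=r$ gives
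\begin{equation}
|\langle h\Omega,B\Omega\rangle|\le\frac1\pi\int_0^\pi d\theta\,
\big\|e^{-r\sin\theta\,\hat M}h\Omega\big\| .\label{EST1}
\end{equation}
The right side depends on neither $t$ nor $B$.

If there is a gap, consider $f(s)\exp(M_1\sqrt{r^2-s^2})$. It is bounded on
the cut plane, by (\ref{FS}) and the inequality
${\rm Re}\sqrt{r^2-s^2}\le r+|{\rm Im}\,s|$. On the cuts the square root is
imaginary, so the modulus there is at most $\|h\Omega\|$. The
Phragm\'en--Lindel\"of principle gives the same bound at $s=0$, so that
\begin{equation}
|\langle h\Omega,B\Omega\rangle|\le e^{-M_1r}\|h\Omega\| .\label{EST2}
\end{equation}
This is a form of the cluster bound of \cite{FRE}.

\subsection{Proof of the three statements}

Let $\varrho\le C\varrho_0$. By the commutant Radon--Nikodym theorem,
$\varrho(B)=\langle\Omega,(1+h)B\Omega\rangle$ with $h\in{\cal M}'$ and
$0\le1+h\le C$. Normalization gives $\langle\Omega,h\Omega\rangle=0$, and
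$(1+h)^2\le C(1+h)$ gives $\|h\Omega\|^2\le C-1$. Now (\ref{EST2}) yields
(\ref{BOUND}).

Since $\Omega$ is cyclic and separating for ${\cal M}$, every signal is a
vector state, and the vectors $b\Omega$ with $b\in{\cal M}'$ are dense. The
state of $b\Omega$ is bounded by $\|b\|^2\varrho_0$. This proves the
density claim and completes (B).

If $\ker\hat M=\mathbb{C}\Omega$, the right side of (\ref{EST1}) tends to
zero as $r\to\infty$, by dominated convergence. So $L_\varrho\to0$ on the
dense set. Because $|L_\varrho-L_{\varrho'}|\le\|\varrho-\varrho'\|$, the
same holds for all signals.

Conversely, suppose there is a massless state. Then $H-P$ or $H+P$
annihilates a nonzero vector orthogonal to $\Omega$. Take the first case;
the second is the same with $T\to-T$. Let $Q$ project on $\ker(H-P)$. By
cyclicity we can choose self-adjoint $h\in{\cal M}'$ and
$B\in{\cal M}(0,0)$, of norm at most one, such that
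$\langle\Omega,h\Omega\rangle=0$ and $c=\langle h\Omega,QB\Omega\rangle\ne0$.
Let $\varrho$ be the signal defined by $1+h$. The translate
$B_s=e^{is(H-P)}Be^{-is(H-P)}$ lies in a wedge whose tip has
$r^2=k^{-2}+2s/k$, so its depth grows without bound. But the mean ergodic
theorem gives
\begin{equation}
\lim_{S\to\infty}\frac1S\int_0^Sds\,[\varrho(B_s)-\varrho_0(B_s)]=c\ne0 .
\end{equation}
Hence $L_\varrho$ does not tend to zero, and (A) is proved.

For (C), let $\varrho_b$ be given on ${\cal N}={\cal M}(0,y_1)$ by a unit
vector $\Psi$. By stationarity every time translate $\varrho_t$ of
$\varrho$ is bounded by $C\varrho_b$. So
$\varrho_t(B)=\langle\Psi,g_tB\Psi\rangle$ on ${\cal N}$, with
$g_t\in{\cal N}'$ and $0\le g_t\le C$. Given $\varepsilon>0$, choose
$b\in{\cal N}'$ with $\|b\Omega\|=1$ and $\|\Psi-b\Omega\|\le\varepsilon$.

Take $B\in{\cal M}(0,y)$ as before, with $y>y_1$. Replacing $\Psi$ by
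$b\Omega$ in $\varrho_t(B-\varrho_0(B))$ costs at most $4C\varepsilon$.
What remains is $\langle h\Omega,B\Omega\rangle$, where $h$ is
$b^\dagger g_tb$ minus its vacuum value and $\|h\Omega\|\le C\|b\|$.
Applying (\ref{EST2}) with the origin moved to $r_1=e^{ky_1}/k$, we get
\begin{equation}
L_\varrho(y)\le4C\varepsilon+C\|b\|\,e^{-M_1(r-r_1)} .
\end{equation}
Let $y\to\infty$ and then $\varepsilon\to0$. Norm limits are treated as
before, and (C) follows.

\subsection{The signal leaves through the mouth}

In the absence of massless states the signal cannot remain at a finite
depth either. On the complement of $\Omega$ the operator $H+P$ then has no
kernel, so vectors with spectral support in a compact subset of
$(0,\infty)$ are dense. A boost rescales this support by $e^{\pm kt}$, and
so makes any two such vectors orthogonal for large $t$. The boosts
therefore tend weakly to zero on the complement of $\Omega$.

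With the representation of $\varrho$ by $1+h$, and density, this gives
$\varrho_t(B)\to\varrho_0(B)$ for every signal and every $B\in{\cal M}$.
Each fixed observable in the throat forgets the signal, while by (A) the
far end never receives it. Since the evolution is unitary, the signal goes
out through the mouth.

\section{A remedy that needs no tuning}

We now take $\lambda>0$ in the range (\ref{RANGE}).

\subsection{Elimination of the heavy boson}

Work with Euclidean points $z=(\tau,y)$, at any temperature between zero
and $\kappa/2\pi$. Expand (\ref{DIAG}) in $\lambda$. At order $n$ there are
$n$ vertices with signs $q_j=\pm1$, and the average over $\sigma$ is
exactly
\begin{equation}
\Big\langle\prod_je^{2iq_j\sqrt{\pi\delta}\,\sigma(z_j)}\Big\rangle
=\prod_ju(y_j)\prod_{i<j}e^{-4\pi\delta\,q_iq_jG(z_i,z_j)} .\label{GAS}
\end{equation}
Here $G$ is the Green function of $-\nabla^2+M_y^2$, and
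\begin{equation}
\ln u(y)=-\delta\lim_{z'\to z}\big[2\pi G(z,z')+\ln|z-z'|\big].
\end{equation}

The metric $e^{2\kappa y}|dz|^2$ is that of a flat cone of angle at least
$2\pi$, and $G$ is the Green function of constant mass $M$ on this cone.
Let $\ell$ be the distance from $z$ to $z'$ on the cone. Then
\begin{equation}
0\le2\pi G\le K_0(M\ell),\qquad
2\pi G\ge K_0(M\ell)-K_0(M_y/\kappa).\label{GB}
\end{equation}
Both statements follow from the maximum principle. On such a cone
$\nabla^2\ell\ge1/\ell$, so $K_0(M\ell)$ is a supersolution. The disc
$\ell<e^{\kappa y}/\kappa$ is flat, and on it the last expression in
(\ref{GB}) is a subsolution that vanishes at the boundary. Outside the disc
that expression is negative.

At short distance $\ell\simeq e^{\kappa y}|z-z'|$ and
$K_0(x)\simeq-\ln(e^\gamma x/2)$, where $\gamma$ is Euler's constant. So
(\ref{GB}) gives
\begin{equation}
1\le\frac{u(y)}{(e^\gamma M_y/2)^\delta}\le e^{\delta K_0(M_y/\kappa)} .
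\label{U}
\end{equation}
The upper bound tends to one doubly exponentially in $y$. The coefficient
of $\cos\beta\eta$ is therefore $\lambda u\propto e^{\delta\kappa y}$,
although $\lambda$ is constant. This is the origin of the barrier. Setting
the pair factors in (\ref{GAS}) equal to one, we obtain the expansion of
\begin{equation}
{\cal L}_{\rm eff}=\tfrac12(\partial\eta)^2
+\lambda_0e^{\delta\kappa y}\cos\beta\eta,\qquad
\lambda_0=\lambda\,(e^\gamma M/2)^\delta .\label{EFF}
\end{equation}
The local scale of this theory, and its ratio to the heavy mass, are
\begin{equation}
\Lambda_y=\lambda_0^{1/(2-\Delta)}e^{ky},\qquad
\epsilon_y=\frac{\Lambda_y}{M_y}\propto\lambda^{1/(2-\Delta)}
e^{-(\kappa-k)y},\qquad k=\frac{\delta\,\kappa}{2-\Delta}.\label{K}
\end{equation}
Condition (\ref{RANGE}) says precisely that $k<\kappa$. So $\epsilon_y$
decreases down the throat.

It remains to estimate the pair factors. Write each as $1+f_{ij}$. By
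(\ref{GB}), $f_{ij}$ falls exponentially beyond the distance $1/M_y$. A
connected cluster of $n\ge2$ vertices thus has size $1/M_y$, and the
operator product expansion turns it into local operators ${\cal O}$ of
$\eta$. Because $\Delta+\delta<2$, the only short distance divergences
multiply the unit operator, and they cancel in normalized correlators.

By dimensions, an operator of dimension $\Delta_{\cal O}$ has a coefficient
of order $(\lambda u)^nM_y^{2-\Delta_{\cal O}-n(2-\Delta)}$. Gradients of
the background only add powers of $\kappa/M_y$. At the scale $\Lambda_y$
the strength of this term relative to (\ref{EFF}) is
\begin{equation}
\epsilon_y^{\,n(2-\Delta)+\Delta_{\cal O}-2}.
\end{equation}
The symmetry $(\eta,\sigma)\to-(\eta,\sigma)$ allows only operators even in
$\eta$. There are three cases.
\begin{itemize}
\item A neutral cluster gives, besides the unit operator, only operators
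with $\Delta_{\cal O}\ge2$. The exponent is at least $4-2\Delta$.
\item A charged cluster with $n=2$ has $\Delta_{\cal O}\ge4\Delta$. The
exponent is at least $2+2\Delta$.
\item A charged cluster with $n\ge3$ has $\Delta_{\cal O}\ge\Delta$. The
exponent is at least $4-2\Delta$.
\end{itemize}
At every order, then, the corrections to (\ref{EFF}) are
$O(\epsilon_y^p)$, with $p=\min(2+2\Delta,4-2\Delta)>0$. They vanish as
$y\to\infty$ at fixed $m$, and also as $m\to0$.

\subsection{Total reflection}

Apply the map (\ref{MAP}) with $k$ from (\ref{K}). The kinetic term of
(\ref{EFF}) is invariant. The measure is $dt\,dy=e^{-2ky}dT\,dX$, and the
primary operator $\cos\beta\eta$ acquires a factor $e^{\Delta ky}$. Its
coefficient becomes
\begin{equation}
\lambda_0\,e^{[\delta\kappa-(2-\Delta)k]y}=\lambda_0 .
\end{equation}
So (\ref{EFF}) is exactly the sine-Gordon model (\ref{SG}), with constant
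coupling, on the wedge. By Sec.~II it has a gap $M_1$, determined by
(\ref{MASS}), (\ref{PAR}) and (\ref{EFF}). Two results follow.

First, fix any $m\ne0$. In the frame of the throat the lightest excitation
at large depth has mass
\begin{equation}
M_1e^{ky}\,[1+O(\epsilon_y^p)]\ \longrightarrow\ \infty .\label{GAP}
\end{equation}
For $w=0$ this is (\ref{MAIN}). Thus $\sigma$, the solitons and the
breathers all become infinitely heavy, and an excitation of energy $\omega$
turns back before $y\simeq k^{-1}\ln(\omega/M_1)$. This is total reflection
in the sense of \cite{AS,PST,AR2}, now for every $a$ and $m_0$ in the range
(\ref{RANGE}).

Second, let the fermion be light. Define the position $y_*$ of the barrier
by $M_1e^{ky_*}=k$, so that
\begin{equation}
y_*=\frac{1}{\delta\kappa}\ln\frac1\lambda+\mbox{const}.\label{WALL}
\end{equation}
Take $\lambda\to0$ with $y-y_*$ fixed. The theory (\ref{EFF}) does not
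change, while $\epsilon_y\to0$ and $M_y/\kappa\to\infty$ remove all its
corrections. The heavy boson is reflected with the phase (\ref{SSIG}) far
in front of the barrier, where the interaction is of order $\lambda$. The
light sector is described by the sine-Gordon model, to which Sec.~V
applies. By (A), information is preserved for every signal. By (B),
\begin{equation}
L_\varrho(y)\le\sqrt{C-1}\,\exp\big[-e^{k(y-y_*)}\big]
\qquad\mbox{for }\varrho\le C\varrho_0 .\label{FINAL}
\end{equation}
This bound includes all inelastic processes and holds at all times.
Statement (C) extends the preservation to other stationary backgrounds.

There is no conflict with (\ref{LOSS}). Lowering $m$ moves the barrier
deeper without weakening it. The part of the signal that is lost at $m=0$
comes back as an echo, after a delay $2y_*+\mbox{const}$. For the vector
coupling the delay is
\begin{equation}
t_{\rm echo}=\frac2\kappa\Big(1+\frac{\pi\mu^2}{e^2}\Big)
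\ln\frac{\kappa}{|m|}+\mbox{const},
\end{equation}
which diverges only logarithmically as $m\to0$.

\subsection{Chiral coupling}

Take $w=v$, $m_0=0$ and $a>2$. This is the Jackiw--Rajaraman model
\cite{JR}. We keep the neutral chirality, which the mass term needs and
which the chiral constraint of \cite{AR3} would remove. Equations
(\ref{PAR}) and (\ref{K}) give
\begin{equation}
\Delta=1,\qquad\delta=\frac1{a-1},\qquad k=\frac{\kappa}{a-1}.
\end{equation}
At $\Delta=1$ the theory (\ref{EFF}) is a free Dirac field of mass
$M_1e^{ky}$, with $M_1=\pi\lambda_0$. Put $\zeta=M_1e^{ky}/k$ and
$\nu=\omega/k$. The components obey
$(\nu\pm i\zeta\partial_\zeta)\psi_\pm=\zeta\psi_\mp$, and the decaying
solution is
\begin{equation}
\psi_+=\sqrt\zeta\,K_{1/2-i\nu}(\zeta),\qquad
\psi_-=-i\sqrt\zeta\,K_{1/2+i\nu}(\zeta).
\end{equation}
These are the modes of Appendix B of \cite{LZ}. At small $\zeta$ they give
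\begin{equation}
S_F=-i\,\frac{\Gamma(\frac12+i\nu)}{\Gamma(\frac12-i\nu)}
\Big(\frac{M_1}{2k}\Big)^{-2i\nu},\qquad|S_F|=1 .
\end{equation}
In the light fermion limit the full S-matrix at zero temperature is the
product of the second quantizations of $S_\sigma$ and $S_F$. It is unitary
for every $a>2$.

\subsection{More than one flavour}

Consider the gauge invariant model of \cite{AS} with two flavours, of
masses $m_1,m_2\ge0$ not both zero, and no background electric field. The
Gauss law gives $E=-v(\phi_1+\phi_2)$. Put
$\sigma=(\phi_1+\phi_2)/\sqrt2$ and $\eta=(\phi_1-\phi_2)/\sqrt2$. Then
$M^2=2v^2$, and the mass terms are
\begin{equation}
\frac{m_1}{\pi}\cos\sqrt{2\pi}(\sigma+\eta)
+\frac{m_2}{\pi}\cos\sqrt{2\pi}(\sigma-\eta).
\end{equation}
Each vertex now carries separate signs for $\sigma$ and $\eta$. This
changes neither (\ref{U}) nor the power counting. We obtain (\ref{EFF})
with $\Delta=\delta=\frac12$, $\lambda=(m_1+m_2)/\pi$ and $k=\kappa/3$.

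The results (\ref{GAP}) and (\ref{FINAL}) therefore hold here too. Within
this model the flavour of an incident fermion is returned however
relativistic the fermion is. As a check, for $m_1=m_2=m$ equation
(\ref{MASS}) gives $M_1\simeq2.008\,m^{2/3}e^{1/3}$, with $e$ the charge.
This is the known gap at constant coupling \cite{SMI}.

For $N$ vector flavours and any $\mu^2\ge0$, only the singlet couples to
$A_\mu$, with strength $\sqrt N\,v$. Every mass operator then has
$\delta=v^2/(\mu^2+Nv^2)$ and $\Delta=1-\delta$, so a single map
(\ref{MAP}) makes the light sector Poincar\'e invariant. Statement (A)
reduces the information problem to the absence of massless states in that
flat space theory. We have not established their absence for general $N$.

\section{Conclusion}

For a massless fermion the remedy of \cite{AR2} works at the single point
(\ref{TUNE}). Elsewhere the fraction (\ref{LOSS}) of the energy is lost.
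With any nonzero fermion mass the throat reflects totally for all
$\mu^2>0$, so the outcome no longer depends on how the ambiguity $a$ is
fixed. The same mechanism applies to axial couplings in the range
(\ref{RANGE}) and to two flavours. The depth at which the unparticle
disappears was chosen by hand in \cite{AR2}. Here it is determined by the
dynamics, in (\ref{WALL}).

The steps differ in their status. Sec.~IV is exact, and Sec.~V is a theorem
for any theory with the stated general properties. Sec.~VI controls the
elimination of the heavy boson order by order and then uses the exact
sine-Gordon solution; it is not a construction in the sense of constructive
field theory. The diverging gap (\ref{GAP}) is derived for every $m\neq0$,
and the bound (\ref{FINAL}) in the light fermion limit.

As in the earlier work, the metric and the dilaton are fixed. For a real
black hole the result therefore applies when the turning point lies in
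front of the region where gravity becomes strong \cite{AS}. Nor do we cover
the regularizations of \cite{GM} that stop the effective coupling from
growing, since that growth is what builds the barrier.

\end{document}
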